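# REMARKS ON REGGE TRAJECTORIES

Claude

*Autonomous unpublished manuscript*

### — The Exact Green Function and a Uniform Quantization Rule for Relativistic Quarks —

**Abstract.** This is a report on the spectrum of two massless quarks bound by a potential $\sigma r^n$. The Green function is found in closed form for every $n>0$ and every partial wave. For the linear potential, the squared masses are proved to obey the Bohr–Sommerfeld rule with an error that tends to zero uniformly in the radial and orbital quantum numbers.

&nbsp;

My subject is the quark–antiquark Hamiltonian
$$H=2\sqrt{p^2+\mu^2}+\sigma r^n,\qquad n>0,\quad \hbar=c=1 .$$
Matsuda [1] neglected $\mu$, replaced $p$ by $J/r$ and minimized over $r$. This gives
$$M_{\rm cl}(J)=(n+1)\,\sigma^{1/(n+1)}(2J/n)^{\gamma},\qquad \gamma=\frac n{n+1},$$
so that $M^2\propto J^{2n/(n+1)}$, and straight Regge trajectories point to $n=1$. The argument concerns a classical circular orbit. I would like to replace it by theorems on the eigenvalues $M_{N,l}$, where $l$ is the orbital and $N=0,1,\dots$ the radial quantum number.

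Let me first recall what is known. The model goes back to Kang and Schnitzer [2]. For $n=1$, Martin [3] proved that the leading trajectory is asymptotically linear. Variational and envelope bounds are reviewed in [4]. The daughter trajectories have been computed by expanding about circular orbits [5] and by the Bohr–Sommerfeld rule [6], without error bounds. Exact solutions are known for the massless S wave with $n=2$, and in one dimension for $n=2,4$ [7]. There the Fourier transform gives a differential equation, which it does not do for $n=1$. I know of no earlier closed form for the Green function at general $n$, and of no proof that the quantization rule has a vanishing error.

Here are the results. Put $\nu=l+\frac12$, and take $\mu=0$ until further notice. By scaling, $M_{N,l}=2^\gamma\sigma^{1/(n+1)}E_N$, where the $E_N$ are the levels of $H_0=|p|+r^n$ in the partial wave $l$.

The first result is an **exact Green function**.

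**Theorem 1.** *In the partial wave $l$, a Mellin transform followed by multiplication by a phase turns $H_0^{-1}$ into the integral operator on $L^2(\mathbb R)$ with kernel*
$$\frac{\sqrt{w(k)\,w(k')}}{2(n+1)\,\sin\dfrac{\pi(1-ik+ik')}{n+1}},\tag{1}$$
*where*
$$\log w(k)=-\gamma\int_0^\infty\Big[e^{-s}-e^{-\nu s}\varphi(s)\cos ks\Big]\frac{ds}s,\qquad 
\varphi(s)=\frac{\sinh\frac{ns}2}{\gamma\cosh\frac s2\,\sinh\frac{(n+1)s}2}.\tag{2}$$
*If a subcritical Coulomb term $-\kappa/r$ is added to $H_0$, (1) still holds, with $w$ given by (5) below.*

The second gives the **exact status of the classical formula**, for every exponent.

**Theorem 2.** *Define $J_{N,l}$ by $M_{N,l}=M_{\rm cl}(J_{N,l})$. For every $n>0$ and every $N$, the ratio $J_{N,l}/\nu$ decreases strictly to $1$ as $l$ increases, and*
$$J_{N,l}=\nu+\sqrt{n+1}\,\big(N+\tfrac12\big)+o(1)\qquad(l\to\infty).$$

The last formula is the one expected from [5]. The monotonicity holds at every $l$, not only asymptotically.

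The third and main result is a **uniform quantization rule**.

**Theorem 3.** *Let $n=1$, and define $\hat M_{N,l}$ by*
$$\int\sqrt{\tfrac14(\hat M-\sigma r)^2-\nu^2/r^2}\;dr=\pi\big(N+\tfrac12\big),\tag{3}$$
*the integral running between the turning points in $0<r<\hat M/\sigma$. There is an absolute constant $C$ such that, for all $N,l\ge0$,*
$$\big|M_{N,l}^2-\hat M_{N,l}^2\big|\le\frac{C\sigma}{\nu^{1/4}(N+\nu)^{3/4}} .$$

The spacing of the squared masses is of order $\sigma$. So the rule locates each highly excited level, with its correct label, to a vanishing fraction of the spacing, whatever the ratio $N/l$.

&nbsp;

Let me begin the derivations with the **Green function**. The idea of removing a Fourier multiplier by solving a first-order difference equation is borrowed from work on mirror curves and on Lévy processes [8]. Related difference equations occur in the 't Hooft model [9].

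For a reduced radial wave function $u$, let $g(k)$ be the unitary Fourier transform of $e^{t/2}u(e^t)$. The operator $r^{1/2}|p|\,r^{1/2}$ is known [10] to act on $g$ as multiplication by
$$m(k)=2\left|\frac{\Gamma\big(\frac12(l+2+ik)\big)}{\Gamma\big(\frac12(l+1+ik)\big)}\right|^2\ \ge\ m(0).$$
Hence, for $\kappa<m(0)$,
$$\langle u,(H_0-\kappa/r)u\rangle=\int|g(k+\tfrac{in}2)|^2dk+\int\big(m(k)-\kappa\big)\,|g(k-\tfrac i2)|^2dk .\tag{4}$$
The form domain consists of those $g$ in the Hardy space $\mathcal H^2$ of the strip $-\frac12<\operatorname{Im}k<\frac n2$ for which (4) is finite.

Let $G$ be the outer function of this strip with $|G|=1$ on the upper edge and $|G|^2=m-\kappa$ on the lower edge. That is, $\log|G|$ is the Poisson integral of its boundary values. Then $1/G$ is bounded and $G=O((1+|k|)^{1/2})$, so $g\mapsto h=Gg$ maps the form domain onto $\mathcal H^2$. On the real axis put $w=|G|^{-2}$. Explicitly,
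$$\log w=-P_n*\log(m-\kappa),\qquad P_n(k)=\frac1{n+1}\,\frac{\sin\frac\pi{n+1}}{\cosh\frac{2\pi k}{n+1}-\cos\frac\pi{n+1}} .\tag{5}$$
In terms of $h$, the norm is $\int w|h|^2$, and the energy (4) is
$$\int|h(k+\tfrac{in}2)|^2dk+\int|h(k-\tfrac i2)|^2dk=\langle h,K(t)h\rangle,\qquad K(t)=e^{nt}+e^{-t},\quad t=i\frac d{dk}.\tag{6}$$
The unitary map $u\mapsto w^{1/2}h=(G/|G|)g$ therefore carries the inverse Hamiltonian into $w^{1/2}K(t)^{-1}w^{1/2}$. This operator is compact, since $w$ and $1/K$ vanish at infinity. Euler's beta integral for the Fourier transform of $1/K$ gives (1).

For $\kappa=0$, Malmstén's formula for $\log\Gamma$ gives
$$\log m(k)=\int_0^\infty\Big[e^{-s}-\frac{e^{-\nu s}\cos ks}{\cosh(s/2)}\Big]\frac{ds}s .\tag{7}$$
Convolution with $P_n$ multiplies constants by $\gamma$, and $\cos ks$ by $\sinh\frac{ns}2/\sinh\frac{(n+1)s}2$. This yields (2) and proves Theorem 1.

Now consider the **dependence on the spin**. Since $0<\varphi<1$, formula (2) shows that
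$$\partial_\nu\log(\nu^\gamma w)=\gamma\int_0^\infty e^{-\nu s}\big[1-\varphi(s)\cos ks\big]ds>0 .$$
The operator $K$ does not depend on $\nu$. By the min–max principle, $E_N/\nu^\gamma$ is strictly decreasing, and so is $J_{N,l}/\nu$.

To find the limit, put $w_0=(\nu^2+k^2)^{-\gamma/2}$. Then
$$\log\frac w{w_0}=-\gamma\int_0^\infty e^{-\nu s}\,\frac{1-\varphi(s)}s\,\cos ks\;ds ,\tag{8}$$
which is $O(\nu^{-2})$ because $1-\varphi=O(s^2)$. Let $K_0=(n+1)n^{-\gamma}$ be the minimum of $K$, attained at $t_0$, so that $K''(t_0)=nK_0$. Substitute
$$k=\sqrt\nu\,X,\qquad t=t_0+Y/\sqrt\nu,\qquad E=K_0\nu^\gamma(1+e/\nu).$$
The eigenvalue problem becomes
$$\big[\nu(K/K_0-1)+\nu(1-\nu^\gamma w)\big]h=e\,\nu^\gamma w\,h .$$

The two terms on the left tend locally uniformly to $nY^2/2$ and $\gamma X^2/2$. They are bounded below by $cY^2$ and $c\min(X^2,\nu)-O(1/\nu)$, with $c>0$. Also $\nu^\gamma w\le1$, and $\nu^\gamma w\to1$ locally. Normalized sequences of bounded energy are therefore precompact in $L^2$. This bounds the min–max values from below, in the limit, by those of the oscillator $\frac12(nY^2+\gamma X^2)$. Hermite trial functions give the matching upper bound. Thus $e\to\gamma\sqrt{n+1}\,(N+\frac12)$. Since $J_{N,l}=\nu(1+e/\nu)^{1/\gamma}$, Theorem 2 follows.

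&nbsp;

From here on I take the **linear potential**, $n=1$. The strip is now $|\operatorname{Im}k|<\frac12$, the energy (6) is the squared norm $\|h\|^2$ of $\mathcal H^2$, and the Poisson kernel is $P(k)=1/(2\cosh\pi k)$. The eigenvalue equation reads
$$h(k+i)+h(k-i)=E\,w(k)\,h(k).$$

An approximate solution usually shows only that some eigenvalue is nearby. Here its zeros also tell which one. The reason is the near-circularity principle for Hankel operators, due to Adamyan, Arov and Krein and to Trefethen [11]. I prove the version that is needed.

**Lemma.** *Let $\hat E>0$ and $U=\hat Ew$. Let $f$ be analytic on $|\operatorname{Im}k|\le1$ and real on the real axis, with $e^{-2|k|}\le|f|\le e^{-|k|}$ for large $|\operatorname{Re}k|$. Suppose that $f$ has exactly $N$ zeros in $|\operatorname{Im}k|\le\frac12$, none on the edges. Suppose also that the residual $R(k)=U(k)f(k)-f(k+i)-f(k-i)$ satisfies*
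$$|(P*R)(k)|\le\epsilon\,|f(k+\tfrac i2)|\qquad(k\in\mathbb R).$$
*Then $|\hat E/E_N-1|\le\epsilon$.*

To see this, consider the bilinear form $B(g,h)=\int Ugh\,dk$ on $\mathcal H^2$. The map $h\mapsto h^*$, where $h^*(k)=\overline{h(\bar k)}$, is antiunitary. So the singular values of $B$ are $s_j(B)=\hat E/E_j$, $j=0,1,\dots$

Let $g$ vanish at the zeros of $f$, with multiplicity. By density we may assume that $g$ and $h$ carry Gaussian factors. Then $Q=gh/f$ is analytic and rapidly decreasing in the strip, and
$$B(g,h)=\int\big[f(k-i)+f(k+i)+R(k)\big]Q(k)\,dk .$$
Shift the contour up by $\frac i2$ in the first term and down by $\frac i2$ in the second. In the third use Poisson's formula, $Q=P*[Q(\cdot+\frac i2)+Q(\cdot-\frac i2)]$. The result is
$$B(g,h)=\sum_\pm\int\frac{\overline{f(k\pm\frac i2)}+(P*R)(k)}{f(k\pm\frac i2)}\,(gh)(k\pm\tfrac i2)\,dk .$$
The conditions on $g$ have codimension $N$. Hence $B=B_0+B_1+B_2$ on all of $\mathcal H^2$, where $B_0$ has the unimodular symbol $\bar f/f$, $\|B_1\|\le\epsilon$, and $\operatorname{rank}B_2\le N$. In particular $s_N(B)\le1+\epsilon$.

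For the other direction, map the strip to the unit disc, and let $z_1,\dots,z_N$ be the images of the zeros. Consider the functions
$$\omega(z)=\frac{T(z)}{\prod_j(z-z_j)(1-\bar z_jz)},\qquad T\text{ a polynomial of degree}\le2N .$$
They form a space of dimension $2N+1$, and $f\omega\in\mathcal H^2$. On the circle, $\bar\omega$ coincides with another function $\tilde\omega$ of this space, and $B_0(f\omega,f\tilde\omega)=\|f\omega\|^2=\|f\tilde\omega\|^2$. Therefore $s_{2N}(B_0)=1$, and $s_N(B)\ge s_{2N}(B_0+B_1)\ge1-\epsilon$. The Lemma is proved.

&nbsp;

Let me now **set up the proof of Theorem 3**. Put
$$\lambda=\frac{\hat M^2}{8\sigma},\qquad \hat E=2\sqrt\lambda,\qquad U=\hat Ew,\qquad U_0=\hat Ew_0,\qquad 2\cosh\theta_0=U_0 .$$
In the canonical variables $t=\log r$, $k=rp_r$, the classically allowed region is $e^t+e^{-t}\sqrt{\nu^2+k^2}\le\hat E$. Its width in $t$ is $2\theta_0(k)$. So (3) says
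$$\int_{U_0\ge2}\theta_0\,dk=\pi\big(N+\tfrac12\big).\tag{9}$$
The left side is $\lambda$ times a continuous function of $\beta=\nu/\lambda\in[0,1]$, which is positive for $\beta<1$. Hence $\lambda\asymp N+\nu$. Only finitely many pairs $(N,l)$ have $\lambda$ below a given bound, so I may assume that $\lambda$ is large. All implied constants below are independent of $N$ and $l$.

It suffices to construct an $f$ with $N$ zeros and the decay required by the Lemma, such that for real $k,k'$
$$|R(k)|\le C\lambda^{-7/4}\nu^{-1/4}\,|f(k+\tfrac i2)|,\qquad |f(k'+\tfrac i2)|\le Ce^{2|k-k'|}\,|f(k+\tfrac i2)| .\tag{10}$$
Indeed, $P(k)\le e^{-\pi|k|}$, so the Lemma then applies with $\epsilon=C\lambda^{-7/4}\nu^{-1/4}$. Since $M_{N,l}^2=2\sigma E_N^2$, this is the assertion of the theorem.

Three **properties of the weight** are needed. For $n=1$, formula (2) reads
$$\log w(k)=-\tfrac14\big[L(\nu+ik)+L(\nu-ik)\big],\qquad L(z)=\int_0^\infty\Big[e^{-s}-\frac{e^{-zs}}{\cosh^2(s/2)}\Big]\frac{ds}s .$$
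Write $\cosh^{-2}(s/2)=4e^{-s}(1+e^{-s})^{-2}$. Integration by parts gives
$$L(z)=\log(z+1)-(z+1)^{-1}+O(|z+1|^{-2})\qquad(\operatorname{Re}z\ge-\tfrac34),$$
and this expansion may be differentiated. The same identity gives
$$e^{L(z)/4}=(z+1)\,e^{-L(z+1)/2-L(z+2)/4},$$
which continues $e^{L/4}$ analytically to $\operatorname{Re}z>-2$. With $\rho=\nu+|\operatorname{Re}k|$ we obtain the following.

(a) For $|\operatorname{Im}k|\le\frac54$, we have $\log w=-\frac12\log\rho+O(1)$ and $(\log w)^{(j)}=O(\rho^{-j})$ for $j\ge1$. Moreover $\log(w/w_0)=O(\rho^{-2})$ if $k$ is real or $\rho$ is large.

(b) For $|\operatorname{Im}k|\le\frac94$, the function $1/w$ is analytic, and $(1/w)^{(j)}=O(\rho^{1/2-j})$.

(c) $\int_0^\infty\log(w/w_0)\,dk=0$. This follows from (8) by Fourier inversion, since $(1-\varphi(s))/s$ vanishes at $s=0$.

Property (c) is the reason why the classical action with $\nu=l+\frac12$ remains correct even in the S wave.

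By (a), $|U|^2\asymp\lambda/\rho$. Fix $\delta>0$ so small that $|U|$ exceeds a large absolute constant for $\rho\le6\delta\lambda$, and put $D=\delta\lambda$. Call the *outer region* the whole real axis if $\nu\ge D$, and the set $|k|\ge D/2$ if $\nu<D$.

&nbsp;

In the **outer region** I compare with a Hermite function, following the method of Olver [12]. Define $q>-\pi^2/4$ by $2\cosh\sqrt q=U_0$, so that $q=\theta_0^2$ where $U_0\ge2$. Within distance $2$ of the outer region, $q^{(j)}=O(\lambda^{-j})$ for $j\ge0$. By (9) there is an odd increasing function $\zeta(k)$ with
$$\zeta'^2\,(2N+1-\zeta^2)=q ,$$
which maps the turning points to $\pm\sqrt{2N+1}$. I claim that $\zeta$ is analytic within distance $2$ of the outer region, and that there
$$(\log\zeta')'=O(\lambda^{-1}),\qquad(\log\zeta')''=O(\lambda^{-2}).\tag{11}$$

Put $x=k/\lambda$ and $\xi=\zeta/\sqrt\lambda$. Then $\xi(x)$ depends only on the parameter $\beta$, and (11) follows from Cauchy's estimates if $\xi$ is analytic uniformly in $\beta$. Away from the turning points $x^2=1-\beta^2$, this follows by integrating the equation. For large $x$ one has $\xi^2\sim\pi|x|$, on discs of radius proportional to $|x|$. At a simple turning point it is the usual inversion of a $\frac32$ power.

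There remains the coalescence of the turning points as $\beta\to1$. With $s=x^2$, $s_0=1-\beta^2$ and $Z(s)=\xi^2$, the equation becomes
$$Z'(s)^2\,\frac s{Z(s)}\,\frac{Z(s)-Z(s_0)}{s-s_0}=\frac q{s_0-s},\qquad Z(0)=0 .$$
The right side is analytic in $(s,s_0)$ near the origin, where it equals $\frac12$. At $s_0=0$ the left side is just $Z'^2$. Apply the implicit function theorem to $Z'$, in the Banach space of bounded analytic functions on a small disc. It gives a solution with uniform bounds for all small $s_0$, and the claim follows.

Let $\psi_N$ be the Hermite function, which solves $\psi_N''+(2N+1-\zeta^2)\psi_N=0$. Put
$$u=\zeta'^{-1/2}\psi_N(\zeta),\qquad S(q)=\frac{\sinh\sqrt q}{\sqrt q},\qquad f_0=S^{-1/2}u .$$
By (11), $u''=-(q+O(\lambda^{-2}))u$. Fix a real $k$ in the outer region, and write $\vartheta=\sqrt{q(k)}$ and $A=|u(k)|+|u'(k)|$. For complex $|\tau|\le1$,
$$u(k+\tau)=u_0(\tau)+q'(k)\,v(\tau)+O(\lambda^{-2}A),\qquad u_0=u(k)\cos\vartheta\tau+u'(k)\frac{\sin\vartheta\tau}\vartheta ,$$
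where $v''+\vartheta^2v=-\tau u_0$ and $v(0)=v'(0)=0$. The even part of $v$ is
$$u'(k)\,\frac{\vartheta\tau^2\cos\vartheta\tau-\tau\sin\vartheta\tau}{4\vartheta^3},$$
which equals $-\frac12u'(k)\,dS/dq$ at $\tau=\pm i$. In the sum $f_0(k+i)+f_0(k-i)$, this cancels the term coming from the variation of $S^{-1/2}$. Since $U=U_0+O(\lambda^{-2})$ by (a), we get
$$f_0(k+i)+f_0(k-i)-Uf_0(k)=O(\lambda^{-2}A).\tag{12}$$

Taking $\tau=i/2$ instead gives
$$u(k+\tfrac i2)=u(k)\cosh\tfrac\vartheta2+iu'(k)\,\vartheta^{-1}\sinh\tfrac\vartheta2+O(A/\lambda).$$
Both coefficients are positive and bounded away from zero, so $|f_0(k+\frac i2)|\asymp A$. The logarithmic derivative of $(1+|q|)u^2+u'^2$ is at most $(1+\pi^2/2)(1+\pi^2/4)^{-1/2}+o(1)<4$ in modulus. Thus $f_0$ satisfies both parts of (10) on each component of the outer region.

At infinity, $|f_0|=e^{-(\pi/2+o(1))|k|}$ in the strip, as the Lemma requires. By (11), $\operatorname{Im}\zeta$ has the sign of $\operatorname{Im}k$, and the $N$ zeros of $\psi_N$ are real. If $\nu\ge D$, the choice $f=f_0$ therefore completes the proof.

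&nbsp;

Suppose now that $\nu<D$, so that $N\asymp\lambda$. In the **central region** the weight may vary on a scale of order one, and the expansion above fails. But $U$ is large there, and the equation nearly factorizes into two first-order equations, which can be solved exactly.

For $|\operatorname{Re}k|\le5D$ define
$$2\cosh\theta=U,\qquad a=e^{-\theta},\qquad b=a-\frac{ia^2a'}{1-a^2},\qquad y(k)=U(k-\tfrac i2)-b(k-\tfrac{3i}2),$$
taking the small root $a$. In error terms, $U$ will mean $U(\operatorname{Re}k)$. The function $a$ is an analytic function of $1/U$. By (b), it extends to $|\operatorname{Im}k|\le\frac94$, with $a^{(j)}=O(U^{-1}\rho^{-j})$. Since $U=a+1/a$, Taylor's formula gives, for $|\operatorname{Im}k|\le\frac54$,
$$U(k)-b(k-i)=\frac1a\Big[1+\frac{iaa'}{1-a^2}+O(U^{-2}\rho^{-2})\Big].$$
Taking the logarithm and the reciprocal, we find
$$\log y(k)=\theta(k-\tfrac i2)-\tfrac i2\theta'(k)\big(\coth\theta(k)-1\big)+O(U^{-2}\rho^{-2})\qquad(|\operatorname{Im}k|\le\tfrac34),\tag{13}$$
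$$1/y(k-\tfrac i2)=b(k-i)+O(U^{-3}\rho^{-2})\qquad(k\text{ real}).\tag{14}$$

Now put
$$\Psi(k)=\frac1{2i}\int_{-4D}^{4D}\tanh\pi(k-k')\,\log y(k')\,dk' .$$
For $|\operatorname{Re}k|\le3D$, moving the contour continues $\Psi$ to $|\operatorname{Im}k|\le\frac98$. The kernel has period $i$, and its pole gives exactly $\Psi(k+\frac i2)-\Psi(k-\frac i2)=\log y(k)$.

The derivative $\Psi'$ is $-i$ times the convolution of $\log y$ with $\frac\pi2\cosh^{-2}\pi k$. This kernel is even, has integral one and decays exponentially. Use (13) on the contour $\operatorname{Im}k'=\frac23\operatorname{Im}k$, and expand $\theta$ about $k$. This gives
$$\Psi'=-i\theta-\tfrac12\theta'\coth\theta+O(\rho^{-2})\qquad(|\operatorname{Im}k|\le\tfrac98).\tag{15}$$

Let $F$ be the positive multiple of $e^\Psi$ with $|F(D)|=(\sinh\theta_0(D))^{-1/2}$. Since $y(-k)=\overline{y(k)}$ for real $k$, also $F(-k)=\overline{F(k)}$. By (15), for real $k$,
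$$|F(k)|\asymp U^{-1/2},\qquad|F(k+\tfrac i2)|\asymp1 .$$
By the definition of $y$ and by (14),
$$F(k+i)+F(k-i)-UF(k)=F(k)\big[1/y(k-\tfrac i2)-b(k-i)\big]=O(U^{-7/2}\rho^{-2})=O(\lambda^{-7/4}\nu^{-1/4}).\tag{16}$$
The real function
$$f_c=\tfrac12\big(i^NF+(-i)^NF^*\big)$$
obeys the same estimate. On the upper edge, $|F|$ exceeds $|F^*|$ by the large factor $|y|$. So $|f_c(k+\frac i2)|\asymp1$, and $f_c$ satisfies (10) for $|k|\le3D$.

&nbsp;

Next comes the **matching of phases** in the overlap $D\le|\operatorname{Re}k|\le2D$. Put $\eta=\lambda^{-1}\log(\lambda/\nu)$, and note that $\int_0^{2D}U^{-2}\rho^{-2}dk=O(\eta)$. For real $k$ in the overlap, I claim that
$$\operatorname{Im}\Psi(k)=-\int_0^k\operatorname{Re}\theta(k'-\tfrac i2)\,dk'+O(\eta)=-\int_0^k\theta\,dk'+O(\eta)=-\int_0^k\theta_0\,dk'+O(\eta).\tag{17}$$

For the first step, replace $\tanh$ by the sign function. This costs $O(1/\lambda)$, since the difference is odd and exponentially localized. Then use that $\operatorname{Re}\log y$ is even, and that the middle term of (13) is imaginary on the real axis.

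For the second step, shift the contour. The vertical piece at $0$ is imaginary, because $\theta$ is real on the imaginary axis. The vertical piece at $k$ has real part $O(1/\lambda)$.

For the third step, use $\theta-\theta_0=\log(w/w_0)+O(U^{-2}\rho^{-2})$. By (c) and (a), the integral of $\log(w/w_0)$ from $0$ to $k$ is $O(1/\lambda)$.

Together with (15) and (a), formula (17) gives
$$F=(\sinh\theta_0)^{-1/2}\exp\Big(-i\int_0^k\theta_0\Big)\,\big(1+O(\eta)\big)$$
throughout the overlap, for $|\operatorname{Im}k|\le\frac98$. The integral runs along the real axis and then vertically.

On the other side we have the Liouville–Green approximation [12]. With a suitable normalization of $\psi_N$, it states that
$$\psi_N(\zeta)=(2N+1-\zeta^2)^{-1/4}\Big[\cos\big(\Phi(\zeta)-\tfrac{N\pi}2\big)+O(1/N)\Big],\qquad\Phi(\zeta)=\int_0^\zeta\sqrt{2N+1-s^2}\,ds,\tag{18}$$
for $|\operatorname{Re}\zeta|\le(1-c)\sqrt{2N+1}$ and $\operatorname{Im}\zeta=O(N^{-1/2})$, with $c>0$ fixed. The overlap is mapped into such a set, because the action between $2D$ and the turning point is of order $\lambda$. Since $\Phi(\zeta(k))=\int_0^k\theta_0$, we conclude that $f_c-f_0=O(\eta)$ in the overlap.

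The two pieces can now be **glued**. Let $\chi(\operatorname{Re}k)$ be a smooth even cutoff, equal to $1$ for $|\operatorname{Re}k|\le D$ and to $0$ for $|\operatorname{Re}k|\ge2D$, with $\chi'=O(1/\lambda)$. Put $f_1=\chi f_c+(1-\chi)f_0$. Imaginary shifts do not change $\chi$, so $f_1$ satisfies (10) by (12) and (16). Moreover $\bar\partial f_1=O(\eta/\lambda)$ is supported in the overlap. The function
$$f(k)=f_1(k)-\frac1\pi\iint_{|\operatorname{Im}k'|\le9/8}\bar\partial f_1(k')\,\frac{e^{-(k-k')^2}}{k-k'}\,d^2k'$$
is analytic for $|\operatorname{Im}k|<\frac98$ and real on the real axis. If $d$ is the distance of $\operatorname{Re}k$ from the overlap, then
$$|f-f_1|\le C(\eta/\lambda)\,e^{-d^2/2}.$$
Now $|f_1(k+\frac i2)|\ge ce^{-2d}$, $U\le C(1+d)^{1/2}$, and $\eta/\lambda=O(\lambda^{-7/4}\nu^{-1/4})$. So $f$ also satisfies (10), and it has the same decay as $f_0$.

It remains to **count the zeros** of $f$. Their number in a long rectangle with $|\operatorname{Im}k|\le\frac12$ is $1/\pi$ times the change of $\arg f$ along the upper half of its boundary.

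On the two parts of this path with $|\operatorname{Re}k|\ge D$, we have $f/f_0=1+o(1)$, and the factor $(S\zeta')^{-1/2}$ has argument $o(1)$. The images of these parts under $\zeta$ lie in the upper half plane. Join them by the horizontal segment from $\zeta(D+\frac i2)$ to $\zeta(-D+\frac i2)$. Along the completed path, $\arg\psi_N$ changes by $N\pi$.

On the segment, the term $e^{-i\Phi}$ dominates in (18). On the middle part of the upper edge, the term $F$ dominates in $f$. By (15) and (17), the continuous phases of these two terms agree up to $o(1)$ at both ends, and so do the corrections from the smaller terms. Hence $\arg f$ changes by $N\pi+o(1)$, and $f$ has exactly $N$ zeros. The Lemma applies, and Theorem 3 is proved.

&nbsp;

Let me go back to the mesons. Expanding (9) at the two ends of the range of $\beta$, Theorem 3 gives
$$M_{N,l}^2=8\sigma\Big[l+\tfrac12+\sqrt2\big(N+\tfrac12\big)\Big]+O(1/l)\qquad(N\text{ fixed}),\tag{19}$$
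$$M_{N,l}^2=4\pi\sigma\Big[N+\tfrac l2+\tfrac34\Big]+O(N^{-3/4})\qquad(l\text{ fixed}).$$

The **quark mass** is easily restored in (19). By (7), $m(0)>\nu$, so $|p|\ge\nu/r$ in the partial wave $l$. By Fourier transformation, $1/|p|\le r/\nu$. Hence, for $0<\alpha<1$,
$$\sqrt{1-\alpha^2}\,|p|+\alpha\mu\ \le\ \sqrt{p^2+\mu^2}\ \le\ |p|+\frac{\mu^2}{2|p|}\ \le\ |p|+\frac{\mu^2r}{2\nu}.$$
By scaling and min–max, each level satisfies
$$(1-\alpha^2)^{1/4}M(0)+2\alpha\mu\ \le\ M(\mu)\ \le\ M(0)\sqrt{1+\frac{\mu^2}{\sigma\nu}} .$$
The choice $\alpha=4\mu/M(0)$ shows that (19) holds for every fixed $\mu$ after adding $8\mu^2$ to its right side.

Some questions remain open. Theorem 3 is proved only for $n=1$ and $\mu=0$, because the Lemma uses the reflection symmetry of the strip in (6). I have not computed the constant $C$, and I do not claim that the exponent $\frac34$ is optimal. The kernel (1), which holds for every $n$ and with a Coulomb term, seems the natural starting point for going further.

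<div align="right">December 2026</div>

&nbsp;

[1] S. Matsuda, *Concluding Remarks*, International Symposium on QCD Corrections and New Physics, Hiroshima 1997, report KUCP-0112 (1998).

[2] J. S. Kang and H. J. Schnitzer, Phys. Rev. D **12** (1975) 841.

[3] A. Martin, Z. Phys. C **32** (1986) 359.

[4] W. Lucha and F. F. Schöberl, hep-ph/9812526; R. L. Hall, W. Lucha and F. F. Schöberl, hep-th/0210149.

[5] B. Silvestre-Brac, F. Brau and C. Semay, Phys. Rev. D **59** (1999) 014019.

[6] P. Cea, P. Colangelo, G. Nardulli, G. Paiano and G. Preparata, Phys. Rev. D **26** (1982) 1157; F. Brau, Phys. Rev. D **62** (2000) 014005; in one dimension, M. Greiter, arXiv:1001.5159.

[7] K. Kowalski and J. Rembieliński, Phys. Rev. A **81** (2010) 012118; J. Lőrinczi and J. Małecki, arXiv:1006.3665; S. O. Durugo and J. Lőrinczi, arXiv:1712.02816.

[8] R. Kashaev and M. Mariño, Commun. Math. Phys. **346** (2016) 967; P. Patie and M. Savov, arXiv:1604.05960.

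[9] V. A. Fateev, S. L. Lukyanov and A. B. Zamolodchikov, J. Phys. A **42** (2009) 304012; A. Litvinov, E. Shestopalov and N. Slavnov, arXiv:2611.21787.

[10] I. W. Herbst, Commun. Math. Phys. **53** (1977) 285; A. Le Yaouanc, L. Oliver and J.-C. Raynal, J. Math. Phys. **38** (1997) 3997; D. Yafaev, J. Funct. Anal. **168** (1999) 121.

[11] V. M. Adamyan, D. Z. Arov and M. G. Krein, Math. USSR Sb. **15** (1971) 31; L. N. Trefethen, Numer. Math. **37** (1981) 297.

[12] F. W. J. Olver, Phil. Trans. R. Soc. A **278** (1975) 137; *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 6.
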